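\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{url}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mob}{\boldsymbol{\mu}}

\title{A short proof of M\"obius orthogonality in density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gomilko, Lema\'nczyk and de la Rue showed that if a topological system has the logarithmic strong MOMO property, then its M\"obius-weighted Ces\`aro averages tend to zero uniformly along a set of logarithmic density one. We deduce this theorem from one elementary inequality. The hypothesis is used only for the partition of $\N$ by the perfect squares.
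\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous map of a compact metric space $X$, and let $\mob$ be the M\"obius function. For $f\in C(X)$, put
\[
E_Nf:=\frac1N\sum_{n\le N}\mob(n)\,f\circ T^n .
\]
The system $(X,T)$ is called \emph{M\"obius orthogonal} when $E_Nf(x)\to0$ for every $f\in C(X)$ and every $x\in X$. Sarnak \cite{Sa} conjectured that zero topological entropy is enough for this. More is known for logarithmic averages: Frantzikinakis and Host \cite{Fr-Ho} settled the logarithmic form of the conjecture for systems with at most countably many ergodic measures.

Some information can be carried back from logarithmic to Ces\`aro averages. Gomilko, Kwietniak and Lema\'nczyk \cite{Go-Kw-Le} derived the Chowla conjecture along a subsequence from its logarithmic version, and Tao \cite{Ta} showed that the subsequence can be given logarithmic density one. Gomilko, Lema\'nczyk and de la Rue \cite{Go-Le-Ru} then found a counterpart for an individual dynamical system (see also the survey \cite{Ku-Le}, and \cite{Aa-Da-Ku-Le} for recent developments). Their hypothesis is a logarithmic variant of a notion from \cite{Ab-Ku-Le-Ru}: $(X,T)$ has the \emph{logarithmic strong MOMO property} if
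\begin{equation}\label{momo}
\lim_{K\to\infty}\frac1{\log b_{K+1}}\sum_{k\le K}
\left|\sum_{b_k\le n<b_{k+1}}\frac{\mob(n)}{n}f(T^{n-b_k}x_k)\right|=0
\end{equation}
whenever $f\in C(X)$, $(x_k)\subset X$, and $(b_k)\subset\N$ is increasing with $b_{k+1}-b_k\to\infty$.

The purpose of this note is to give a short proof of their main result.

\begin{Th}[{\cite[Theorem 1.1]{Go-Le-Ru}}]\label{t:main}
If $(X,T)$ has the logarithmic strong MOMO property, then there is a set $A=A(X,T)\subset\N$ of logarithmic density one such that
\[
\lim_{A\ni N\to\infty}\|E_Nf\|_{C(X)}=0\qquad\text{for every }f\in C(X).
\]
\end{Th}

Together with the theorem of Frantzikinakis and Host, it has the following consequence.

\begin{Cor}[{\cite[Corollary 1.2]{Go-Le-Ru}}]\label{c:main}
The conclusion of Theorem~\ref{t:main} holds for every system of zero topological entropy with at most countably many ergodic measures.
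\end{Cor}

The proof of Theorem~\ref{t:main} in \cite{Go-Le-Ru} passes through averages over windows of a fixed length $H$. It first shows that these are small in logarithmic mean when $H$ is large, arguing by contraposition and building a sequence $(b_k)$ by diagonalization (Proposition~3.2 and Lemma~3.3 there). It then applies an operator version of Tao's argument (Theorem~2.1 there), which produces a set of good $N$ for each $H$ and each $f$, and merges these sets by two more diagonalizations.

We avoid the windows and all three diagonalizations by taking $b_k=k^2$. The gaps between squares tend to infinity, so \eqref{momo} applies. They are also so short that the weight $1/n$ is almost constant on each of them. As a result, the sum in \eqref{momo} controls $\sum_{N\le M}\|E_Nf\|/N$ directly (Lemma~\ref{l:squares}), and $A$ can be defined by a single inequality.

The remaining ingredients are classical. The exchange of summations in Lemma~\ref{l:squares} is the usual relation between logarithmic and Ces\`aro means, and the choice of $A$ is the Koopman--von Neumann lemma \cite{Ko-Ne} with logarithmic weights. That relation and Markov's inequality also underlie \cite{Ta} and \cite{Go-Le-Ru}. For the Ces\`aro strong MOMO property, it was noted in \cite[Remark~1.4]{Ka-Ku-Le-Ru} that sequences with $b_{k+1}/b_k\to1$ suffice.

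Sections~\ref{s:ineq} and~\ref{s:main} contain the whole proof of Theorem~\ref{t:main} and rely on no outside result. Section~\ref{s:cor} deduces the corollary by a known construction, included for completeness.

As for notation, $\N=\{1,2,\ldots\}$, and $C(X)$ carries the supremum norm. A set $A\subset\N$ has \emph{logarithmic density one} if $\sum_{N\le M,\,N\notin A}1/N=o(\log M)$ as $M\to\infty$. We write
\[
I_k:=\{n\in\N:\ k^2\le n<(k+1)^2\},\qquad k\ge1.
\]

\section{An inequality in normed spaces}\label{s:ineq}

\begin{Lemma}\label{l:squares}
Let $(a_n)$ be a sequence in the unit ball of a normed space, and let $w_k:=\sum_{n\in I_k}a_n/n$. Then, for every $M\ge1$,
\[
\sum_{N\le M}\frac1N\left\|\frac1N\sum_{n\le N}a_n\right\|
\le 2\sum_{k\le\sqrt M}\|w_k\|+15 .
\]
\end{Lemma}

\begin{proof}
For each $k$,
\[
\left\|\sum_{n\in I_k}a_n-k^2w_k\right\|
\le\sum_{n\in I_k}\frac{n-k^2}{n}
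\le\frac{0+1+\cdots+2k}{k^2}\le3 .
\]
The blocks $I_k$ with $k\le\sqrt N$ cover $\{1,\ldots,N\}$ and contain at most $2\sqrt N$ further integers. Hence
\[
\left\|\sum_{n\le N}a_n\right\|\le\sum_{k\le\sqrt N}k^2\|w_k\|+5\sqrt N .
\]
Divide by $N^2$ and sum over $N\le M$. The lemma follows, because $\sum_{N\ge k^2}N^{-2}\le 2/k^2$ and $\sum_{N\ge1}N^{-3/2}\le3$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $f\in C(X)$ with $\|f\|\le1$, and apply Lemma~\ref{l:squares} to $a_n:=\mob(n)f\circ T^n$. Let $z_k\in X$ be a point where $|w_k|$ is largest. With $b_k=k^2$ and $x_k=T^{k^2}z_k$, condition \eqref{momo} says that $\sum_{k\le K}\|w_k\|=o(\log K)$. The lemma therefore gives
\begin{equation}\label{mean}
\sum_{N\le M}\frac{\|E_Nf\|}{N}=o(\log M).
\end{equation}

Take a sequence $(f_j)_{j\ge1}$ dense in the unit ball of $C(X)$, and set
\[
g(N):=\sum_{j\ge1}2^{-j}\|E_Nf_j\| .
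\]
For any $J$, the terms with $j>J$ add up to at most $2^{-J}$, so \eqref{mean} implies $\sum_{N\le M}g(N)/N=o(\log M)$. Thus there is a positive non-increasing sequence $\vep(M)\to0$ with
\[
\sum_{N\le M}\frac{g(N)}N\le\vep(M)^2\log M\qquad(M\ge2).
\]
Define
\[
A:=\{N\in\N:\ g(N)\le\vep(N)\}.
\]
If $N\le M$ and $N\notin A$, then $g(N)>\vep(N)\ge\vep(M)$. Hence, for $M\ge2$,
\[
\sum_{N\le M,\ N\notin A}\frac1N
\le\frac1{\vep(M)}\sum_{N\le M}\frac{g(N)}N\le\vep(M)\log M,
\]
and $A$ has logarithmic density one. Finally, for $N\in A$, $\|f\|\le1$ and any $j$,
\[
\|E_Nf\|\le\|f-f_j\|+2^j\vep(N).
\]
Letting $N\to\infty$ in $A$ and then taking the infimum over $j$, we get $\|E_Nf\|\to0$ along $A$. By homogeneity, this holds for all $f\in C(X)$. \qed

\begin{Remark}
Condition \eqref{momo} was needed only for $b_k=k^2$. Moreover, the argument applies unchanged to any linear operators $S_n$ of norm at most one from a separable normed space to a normed space, in place of $f\mapsto\mob(n)f\circ T^n$, provided that
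\[
\sum_{k\le K}\left\|\sum_{n\in I_k}\frac{S_nf}{n}\right\|=o(\log K)\qquad\text{for every }f.
\]
After rescaling, this also proves the abstract statement \cite[Theorem~3.1]{Go-Le-Ru}.
\end{Remark}

\section{Proof of Corollary~\ref{c:main}}\label{s:cor}

As in \cite{Go-Le-Ru}, the arithmetic input comes from \cite{Fr-Ho}.

\begin{Th}[Frantzikinakis and Host {\cite[Theorem 1.1]{Fr-Ho}}]\label{t:fh}
Let $S$ be a homeomorphism of a compact metric space $Y$, with zero topological entropy and at most countably many ergodic measures. Then, for all $F\in C(Y)$ and $y\in Y$,
\[
\sum_{n\le N}\frac{\mob(n)}nF(S^ny)=o(\log N).
\]
\end{Th}

We apply it to a sequence obtained by joining pieces of orbits and attaching a sign to each piece. This construction is due to El Abdalaoui, Ku\l aga-Przymus, Lema\'nczyk and de la Rue \cite{Ab-Ku-Le-Ru}. Versions of it appear in \cite[Section~4]{Go-Le-Ru} and \cite[Section~8]{Aa-Da-Ku-Le}.

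\begin{proof}[Proof of Corollary~\ref{c:main}]
By Theorem~\ref{t:main}, it is enough to check \eqref{momo}. Fix $(b_k)$, $(x_k)$ and $f$. Treating real and imaginary parts separately, we may take $f$ real. Choose $e_k\in\{-1,1\}$ so that $e_k$ times the $k$th inner sum in \eqref{momo} is non-negative.

Put $Z:=X\times\{-1,1\}$ and $R:=T\times\mathrm{Id}$. The ergodic measures of $R$ are the products $\kappa\otimes\delta_{\pm1}$ with $\kappa$ ergodic for $T$. So there are at most countably many of them, and each has zero entropy. Let $S$ be the left shift on $Z^{\Z}$, and let
\[
\widetilde Z:=\{z\in Z^{\Z}:\ z_{n+1}=Rz_n\text{ for all }n\in\Z\}
\]
be the natural extension of $(Z,R)$, which is non-empty by compactness. Recall that the map $z\mapsto z_0$ induces a bijection between the invariant measures of $(\widetilde Z,S)$ and those of $(Z,R)$, preserving ergodicity and entropy. Define $y\in Z^{\Z}$ by
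\[
y_n:=(T^{n-b_k}x_k,e_k)\qquad(b_k\le n<b_{k+1}),
\]
and let $y$ agree with some fixed element of $\widetilde Z$ for $n<b_1$. Let $Y$ be the closure of $\{S^ny:n\in\Z\}$.

We claim that every invariant probability measure $\nu$ on $Y$ is carried by $\widetilde Z$. The set $U:=\{z\in Y:z_1\ne Rz_0\}$ is open in $Y$, and $S^ny\in U$ only when $n+1$ is one of the $b_k$. Let $J(L)$ be the largest number of terms $b_k$ among $L$ consecutive integers. Since $b_{k+1}-b_k\to\infty$, we have $J(L)=o(L)$. The inequality
\[
\sum_{0\le n<L}\mathbf 1_U(S^nz)\le J(L)
\]
holds on the orbit of $y$. It defines a closed set because $U$ is open, so it holds on all of $Y$. Integrating gives $\nu(U)\le J(L)/L$ for every $L$. Thus $\nu(U)=0$, and the claim follows by invariance.

Consequently, $(Y,S)$ has at most countably many ergodic measures, all of zero entropy. By the variational principle, its topological entropy is zero. Apply Theorem~\ref{t:fh} to the point $y$ and the function $F(z):=ef(x)$, where $z_0=(x,e)$. For $N=b_{K+1}-1$, the sum in that theorem differs from the sum over $k\le K$ in \eqref{momo} only by the fixed terms with $n<b_1$. This proves \eqref{momo}.
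\end{proof}

\end{document}
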